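\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{tikz-cd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathr{i}}
\renewcommand{\ii}{\mathrm{i}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Sem}{\mathbf{Sem}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{Admissible Modular Data Need Not Be Realisable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct admissible modular data, in the sense of Bruillard, Ng, Rowell and Wang, that do not come from any modular category. They are obtained from the Drinfeld centre of $\Rep(G)$, for suitable finite $2$-groups $G$, by imitating a degreewise product with the semion category while choosing the twist independently in each degree.

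Further local identities cannot repair this failure. Given $n$, the data can be chosen to satisfy every identity that holds for unitary modular categories and whose terms each involve at most $n$ rows of $S$ and $T$. For arbitrarily large $D=|G|$ we obtain at least $2^{D^\delta}$ such data with the same fusion rules, where $\delta>0$ depends only on $n$. At most $2^{2(\log_2D)^4}$ of them are realisable.
\end{abstract}

\tableofcontents

\section{Introduction}

This article shows that the standard conditions on the modular data of a modular category do not characterise them, and that no list of local identities would. The classification of modular categories by rank \cite{RSW,BNRW,NRWW,NRW} proceeds by listing the pairs of matrices $(S,T)$ that satisfy known necessary conditions, and then looking for categories that realise them. Axioms for such pairs go back to conformal field theory, see \cite{Gannon}. Bruillard, Ng, Rowell and Wang collected the conditions in the notion of an admissible datum (Definition \ref{admissible} here). They expected every admissible datum to be realisable, and proposed to look for a minimal list of conditions that guarantees this \cite[Section 2]{BNRW}. The companion question of whether a realisation is unique was answered in the negative by Mignard and Schauenburg \cite{MS}, and Luo and Tian \cite{LT} have recently shown that adding all links with two components does not help. Our concern is existence.

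We do not know of an earlier proof that some admissible datum is unrealisable. An isolated example could in any case be removed by lengthening the list of conditions, so we prove more. Call an identity $n$-local if it is a sum of terms that each involve at most $n$ rows of $S$ and $T$ (Definition \ref{local}). The modular relations, the Verlinde formula and the constraint on the second Frobenius--Schur indicator are all of this kind. Our main Theorem \ref{main} gives, for every $n$, a family of admissible data that satisfy all $n$-local identities valid for unitary modular categories with their fusion rules. These data also have the congruence property and Galois symmetry, and they satisfy Bantay's condition on the eigenvalues of the braiding. Almost none of them are realisable.

The construction rests on Wasserman's treatment of categories containing a symmetric fusion category $\cat{A}$. The Drinfeld centre $\cat{Z}(\cat{A})$ has a symmetric tensor product next to its usual one \cite{Was17a,Was17b}, and for $\cat{A}=\Rep(G)$ the product that this induces on categories is computed one $G$-degree at a time \cite{Was19}. We use both facts. The degreewise product with the semion category multiplies $S$ and $T$ by phases that depend only on degrees. If commuting elements of $G$ always have linearly dependent images in a quotient $V=\F_2^m$, then $S$ does not connect different non-zero degrees, and the phase can be chosen separately for each $v\in V$. This gives a datum $(S^F,T^F)$ for every $F$ in a group $\cat{F}$ of functions on $V$. We then use the symmetric tensor product to relabel simple objects, and show in this way that a subgroup $\cat{R}\subset\cat{F}$ consists of realisable twists. Altogether we have a commutative square
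\begin{center}
\begin{tikzcd}[column sep=huge]
\cat{R}\arrow[r,"\text{degreewise product}"]\arrow[d,hook] & \{\text{unitary modular categories}\}\arrow[d,"{(S,T)}"]\\
\cat{F}\arrow[r,"{F\mapsto (S^F,T^F)}"] & \{\text{admissible data}\}.
\end{tikzcd}
\end{center}
The subgroup $\cat{R}$ is large enough that local identities cannot tell it apart from $\cat{F}$. On the other hand $\cat{F}$ is doubly exponential in $m$, and there are too few modular categories to realise it.

Several ingredients are old. The degreewise product with the semion category is a simple case of zesting \cite{DGPRZ}, whose effect on $S$ and $T$ was used to study non-uniqueness in \cite{DKP}. Twists that change the modular data of a finite group only by phases appear in \cite{CGR}, and comparing twists on subgroups of small rank is the method of \cite{LT}. Proposition \ref{transfer} is the usual Fourier argument for limited independence, and the final step is a counting argument in the manner of Shannon. Because it is a counting argument, it does not single out an unrealisable $F$. The groups involved are also very large, so the result says nothing about data of small rank.

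In Section \ref{twistsect} we recall the conditions on modular data and define the twisted data. Section \ref{mainsect} states Theorem \ref{main}, constructs the groups, and checks the assertions of the theorem one at a time. Three elementary facts are proved in the Appendix.

\section{Degreewise twisted modular data}\label{twistsect}
This section sets up the twisted data for an arbitrary group with a suitable grading.

\begin{notation}
We work over $\C$ and write $\ii=\sqrt{-1}$. Modular categories are semisimple, and are not assumed to be unitary unless we say so. The centraliser of $g$ in $G$ is $C_G(g)$, and $\Com(G)$ is the set of commuting pairs in $G$. Whenever a homomorphism to $\Z/2$ appears in an exponent, its values are read as the integers $0$ and $1$.
\end{notation}

\subsection{Modular data}

\subsubsection{Admissible data}
A \emph{datum} on a finite set $I$ with a distinguished element $0$ is a pair $(S,T)$ of complex $I\times I$ matrices, where $T$ is diagonal with non-zero entries $\theta_j$. Two data are \emph{equivalent} if they differ by a bijection of labels preserving $0$. A modular category with simple objects $X_j$ and unit $X_0$ has a datum: $S_{jk}$ is the trace of the double braiding on $X_j^*\otimes X_k$, and $\theta_j$ is the twist of $X_j$. Data equivalent to one of these are \emph{realisable}.

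\begin{df}[\cite{BNRW}]\label{admissible}
Put $d_j=S_{0j}$, $D^2=\sum_jd_j^2$ and $p_\pm=\sum_jd_j^2\theta_j^{\pm1}$. The datum $(S,T)$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item the $d_j$ are real, $S$ is symmetric, $S\overline{S}=D^2\,\mathrm{Id}$, and $T$ has finite order $N$;
\item $(ST)^3=p_+S^2$, $p_+p_-=D^2$, and $p_+/p_-$ is a root of unity;
\item the \emph{fusion coefficients} $N_{jk}^{l}=D^{-2}\sum_{x\in I}S_{jx}S_{kx}\overline{S_{lx}}/d_x$ are non-negative integers;
\item $\theta_j\theta_kS_{jk}=\sum_lN_{j^*k}^ld_l\theta_l$, where $j^*$ is the unique label with $N_{jj^*}^0=1$;
\item the \emph{indicators} $\nu_s(l)=D^{-2}\sum_{j,k}N_{jk}^ld_jd_k(\theta_j/\theta_k)^s$ lie in $\Z[e^{2\pi\ii/N}]$, and $\nu_2(l)$ is $\pm1$ if $l=l^*$ and $0$ otherwise;
\item the fields generated by the entries satisfy $\Q(S)\subset\Q(T)=\Q(e^{2\pi\ii/N})$, the group $\mathrm{Gal}(\Q(S)/\Q)$ is isomorphic to an abelian group of permutations of $I$, and $\mathrm{Gal}(\Q(T)/\Q(S))$ is an elementary abelian $2$-group;
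\item $D^2$ and $N$ have the same prime ideal divisors in $\Z[e^{2\pi\ii/N}]$.
\end{enumerate}
\end{df}

Every realisable datum is admissible \cite{BNRW}, and it also satisfies $\nu_1(l)=\delta_{l,0}$.

\subsubsection{Further conditions}\label{further}
We will check three further necessary conditions. We state them for data with $p_+=p_-=D>0$ and positive integers $d_j$, as this is the only case we meet.

The \emph{congruence property} says that $S/D$ and $T$ define a representation of $\SL_2(\Z)$ that factors through $\SL_2(\Z/N)$. \emph{Galois symmetry} says that for each $\sigma\in\mathrm{Gal}(\Q(T)/\Q)$ there is a permutation $\hat\sigma$ of $I$ with $\sigma(S_{jk})=S_{\hat\sigma(j)k}$ and $\theta_{\hat\sigma(j)}=\sigma^2(\theta_j)$. Both hold for realisable data \cite[Theorem II]{DLN}.

For the third, put
$$
\beta(j,k)=\sum_{l,l'}N_{ll'}^kS_{jl}d_{l'}(\theta_l/\theta_{l'})^2 .
$$
In a modular category, the multiplicities of the eigenvalues of the braiding on $X_k\otimes X_k$ can be computed from these numbers \cite{Bantay}. \emph{Bantay's condition} says that the resulting multiplicities are non-negative integers. All we will use is that it holds for realisable data, and that for each pair $(j,k)$ it is a condition on $\beta(j,k)$, $\theta_j$, $\theta_k$, $D$ and the fusion coefficients.

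\subsubsection{Local identities}
\begin{df}\label{local}
The \emph{$j$-th row} of a datum is the pair $((S_{jk})_{k\in I},\theta_j)$. A complex valued function $\Phi$ on the set of data on $I$ is \emph{$n$-local} if it is a finite sum of functions that each depend on at most $n$ rows. An \emph{$n$-local identity} is an equation $\Phi=0$ with $\Phi$ an $n$-local function.
\end{df}

The summands are arbitrary functions, and there is no bound on their number.

\begin{ex}\label{localex}
Regard the $d_j$ and the $N_{jk}^l$ as constants. The entries of $S\overline{S}$, the difference of the two sides of (iv), and the indicators $\nu_s(l)$ are $2$-local. The entries of $(ST)^3-p_+S^2$ and the squares $\nu_2(l)^2$ are $4$-local.
\end{ex}

\subsection{The two tensor products on the Drinfeld centre}

\subsubsection{Characters}
Let $G$ be a finite group, and view $\cat{Z}=\cat{Z}(\Rep(G))$ as the category of vector bundles over $G$ that are equivariant for conjugation. It has the convolution product $\otimes_c$, for which it is a unitary modular category with $D=p_\pm=|G|$, and the symmetric product $\otimes_s$, which is the fibrewise tensor product \cite{Was17b}. From now on $I$ is the set of simple objects of $\cat{Z}$ and $(S,T)$ is its datum. Each $j\in I$ is supported on a single conjugacy class. For a homomorphism $\lambda$ from $G$ to an abelian group, we write $\lambda(j)$ for its value on this class.

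The \emph{character} of a bundle $X$ is the function $\chi_X(g,h)=\mathrm{tr}(h|X_g)$ on $\Com(G)$. The $\chi_j$ form an orthogonal basis of the conjugation invariant functions on $\Com(G)$, with $\sum|\chi_j|^2=|G|$. We have (see \cite[Section 3.2]{BK} or \cite{CGR})
\begin{gather}
S_{jk}=\sum_{(g,h)\in\Com(G)}\overline{\chi_j(g,h)\chi_k(h,g)},\qquad \theta_j\chi_j(g,h)=\chi_j(g,gh),\label{ST}\\
\chi_{X\otimes_cY}(x,z)=\sum_{\substack{g,h\in C_G(z)\\ gh=x}}\chi_X(g,z)\chi_Y(h,z),\qquad \chi_{X\otimes_sY}=\chi_X\chi_Y.\label{products}
\end{gather}
Expanding the function $(g,h)\mapsto\overline{\chi_j(h,g)}=\chi_j(h,g^{-1})$ in this basis gives
\begin{equation}\label{Saction}
\sum_kS_{jk}\chi_k(g,h)=|G|\,\chi_j(h,g^{-1}).
\end{equation}
A homomorphism $\psi\colon G\to\{\pm1\}$ is a simple object supported at the identity. The simple object $\psi j=\psi\otimes_cj$ has character $\psi(h)\chi_j(g,h)$. It therefore has the same support and dimension as $j$, and
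\begin{equation}\label{signs}
S_{\psi j,k}=\psi(k)S_{jk},\qquad \theta_{\psi j}=\psi(j)\theta_j .
\end{equation}

\subsubsection{Line bundles}
Objects that are invertible for $\otimes_s$ let us relabel the simple objects.

\begin{lem}\label{linebundle}
Let $\epsilon$ be a conjugation invariant function on $\Com(G)$ such that each $\epsilon(g,-)$ is a homomorphism $C_G(g)\to\C^\times$, and $\epsilon(1,-)=1$. Then there is a permutation $j\mapsto Lj$ of $I$ that preserves supports, fixes $0$, and satisfies $\chi_{Lj}=\epsilon\chi_j$. In particular $\theta_{Lj}=\epsilon(g,g)\theta_j$ for $g$ in the support of $j$.
\end{lem}

\begin{proof}
Let $L$ be the equivariant line bundle on whose fibre over $g$ the centraliser acts by $\epsilon(g,-)$. It is invertible for $\otimes_s$, so $Lj=L\otimes_sj$ is a permutation of $I$. The rest follows from \eqref{ST} and \eqref{products}.
\end{proof}

\subsubsection{The degreewise product with the semion category}
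The semion category $\Sem$ is the unitary modular category with simple objects $1$ and $\mathsf{s}$, where $\mathsf{s}^2=1$ and $\mathsf{s}$ has dimension $1$, twist $\ii$ and double braiding $-1$ with itself.

\begin{df}
Let $\Lambda=(\lambda_1,\dots,\lambda_q)$ be a list of homomorphisms $G\to\Z/2$. These grade $\cat{Z}$ by $(\Z/2)^q$. The \emph{degreewise product} $\cat{Z}^\Lambda$ is the fusion subcategory of $\cat{Z}\boxtimes\Sem^{\boxtimes q}$ with simple objects $j\boxtimes\mathsf{s}^{\lambda_1(j)}\boxtimes\dots\boxtimes\mathsf{s}^{\lambda_q(j)}$, for $j\in I$.
\end{df}

\begin{lem}\label{degreewise}
The category $\cat{Z}^\Lambda$ is unitary and modular, with datum
$$
S^\Lambda_{jk}=(-1)^{\sum_s\lambda_s(j)\lambda_s(k)}S_{jk},\qquad \theta^\Lambda_j=\ii^{\sum_s\lambda_s(j)}\theta_j .
$$
\end{lem}

\begin{proof}
It is a fusion subcategory of a unitary modular category, and the formulas are immediate. Put $\psi_j=(-1)^{\sum_s\lambda_s(j)\lambda_s}$. By \eqref{signs}, the $j$-th row of the matrix $S^\Lambda$ is the $\psi_jj$-th row of $S$. As $\psi_j$ depends only on the support of $j$, the map $j\mapsto\psi_jj$ is an involution. So $S^\Lambda$ is invertible.
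\end{proof}

\subsection{Twisting each degree separately}

\subsubsection{Thin gradings}
\begin{df}
Let $V$ be a finite dimensional vector space over $\F_2$. A surjective homomorphism $\deg\colon G\to V$ is a \emph{thin grading} if any two commuting elements have linearly dependent degrees. That is, their degrees are equal or one of them is zero.
\end{df}

Fix a thin grading and write $v_j=\deg(j)$. By \eqref{ST}, $S_{jk}=0$ unless $v_j$ and $v_k$ are linearly dependent.

\begin{df}\label{twisted}
Let $\cat{F}$ be the group of all functions $F\colon V\to\Z/4$ with $F(0)=0$. The \emph{twisted datum} $(S^F,T^F)$ on $I$ is given by
$$
S^F_{jk}=\begin{cases}(-1)^{F(v_j)}S_{jk}&\text{if }v_j=v_k,\\ S_{jk}&\text{otherwise,}\end{cases}
\qquad\quad \theta^F_j=\ii^{F(v_j)}\theta_j .
$$
\end{df}

The matrix $S^F$ is symmetric, and the $j$-th row of the twisted datum depends on $F$ only through $F(v_j)$.

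\subsubsection{Fusion rules}
\begin{lem}\label{constants}
The numbers $d_j$, $p_\pm$ and $N_{jk}^l$ of the twisted datum are those of $\cat{Z}$.
\end{lem}

\begin{proof}
For the $d_j$ this holds because $v_0=0$. Let $\psi$ be a character of $V$. By \eqref{signs}, the substitution $j\mapsto\psi j$ multiplies the sum of the $d_j^2\theta_j^{\pm1}$ with $v_j=v$ by $\psi(v)$. So this sum vanishes for $v\neq0$, and $p_\pm$ is not affected by the twist.

Now take the part of the sum in Definition \ref{admissible}(iii) with $v_x=v$. For $v=0$ it is not affected by the twist. Suppose that $v\neq0$ and that this part is non-zero for $\cat{Z}$. By thinness, $v_j,v_k,v_l\in\{0,v\}$. The substitution $x\mapsto\psi x$ multiplies it by $\psi(v_j+v_k+v_l)$, so $v_j+v_k+v_l=0$. An even number of the three degrees is therefore equal to $v$, and the signs in $S^F$ cancel. In general the twist multiplies the whole part by a single sign, so a part that vanishes for $\cat{Z}$ remains zero.
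\end{proof}

\subsubsection{The action of the modular group}
\begin{lem}\label{blocks}
There is a decomposition $\C^I=\bigoplus_\ell E_\ell$, indexed by the subspaces $\ell\subset V$ of dimension at most one, with the following property. For every $F$, the matrices $S^F$ and $T^F$ preserve $E_\ell$, and their restrictions to it depend only on $F|_\ell$.
\end{lem}

\begin{proof}
Use the characters to identify $\C^I$ with the conjugation invariant functions $\phi$ on $\Com(G)$. By \eqref{ST} and \eqref{Saction},
$$
(T^F\phi)(g,h)=\ii^{F(\deg g)}\phi(g,gh),\qquad (S^F\phi)(g,h)=\pm|G|\,\phi(h,g^{-1}),
$$
where the sign is $(-1)^{F(\deg g)}$ if $\deg g=\deg h$, and $+$ otherwise. Let $E_\ell$ consist of the functions supported on pairs whose degrees span $\ell$.
\end{proof}

\section{Admissible data and realisability}\label{mainsect}
The goal of this section is the following.

\begin{thm}\label{main}
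For every $n\geq1$ there is a $\delta>0$ such that the following holds for finite $2$-groups $G$ of arbitrarily large order $D$. On the set $I$ of simple objects of $\cat{Z}(\Rep(G))$ there is a family of at least $2^{D^\delta}$ pairwise inequivalent data, such that:
\begin{enumerate}[(a)]
\item each of them is admissible, has $T$ of order $8$, and has the dimensions and fusion coefficients of $\cat{Z}(\Rep(G))$;
\item each of them satisfies every $n$-local identity that holds for all unitary modular categories labelled by $I$ with these fusion coefficients, and any $n$ of its rows are the corresponding rows for one such category;
\item each of them has the congruence property and Galois symmetry, and satisfies Bantay's condition;
\item at most $2^{2(\log_2D)^4}$ of them are realisable.
\end{enumerate}
In particular, admissible data need not be realisable.
\end{thm}

Increasing $n$ strengthens the statement, so we fix $n\geq4$. The groups are constructed in Section \ref{groups}, and a supply of realisable twists in Section \ref{realisable}. We deduce (a), (b) and (c) in Section \ref{alltwists}, and do the counting in Section \ref{counting}.

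\subsection{Preliminaries}\label{groups}

\subsubsection{Two quotients of a free product}
Let $U=\F_2^{2n}$, and let $\Gamma$ be the free product of groups $\langle t_u\rangle$ of order two, one for each non-zero $u\in U$. Define $\deg\colon\Gamma\to U$ by $\deg t_u=u$. For $x\in\Gamma$, let $O(x)$ be the set of $u$ for which $t_u$ occurs an odd number of times in $x$. This set records the image of $x$ in the abelianisation of $\Gamma$, and $\deg x$ is the sum of its elements.

For each pair $u\neq u'$, map $\Gamma$ onto the dihedral group of order $8$ by sending $t_u$ and $t_{u'}$ to two generating reflections and the other generators to $1$. Let $P$ be the image of $\Gamma$ in the product of these dihedral groups. Then $O$ and $\deg$ are defined on $P$. The component of $x\in P$ at $\{u,u'\}$ has order $4$ if $u,u'\in O(x)$, and order at most $2$ otherwise. This gives:

\begin{lem}\label{squares}
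The group $P$ has exponent $4$, and all squares in $P$ are central. We have $x^2=1$ if and only if $|O(x)|\leq1$. If $x^2=y^2\neq1$, then $O(x)=O(y)$.
\end{lem}

Let $K$ be the kernel of $\Gamma\to P$, let $K^2$ be the subgroup generated by the squares of its elements, and put $Q=\Gamma/K^2$. As $K$ is finitely generated, $K/K^2$ is a finite elementary abelian $2$-group. So $Q$ is a finite $2$-group of exponent dividing $8$. The exponent is exactly $8$: the analogous maps from $\Gamma$ onto the dihedral group of order $16$ send $K$ into the centre, and hence factor through $Q$. We write $\bar g\in P$ for the image of $g\in Q$.

\subsubsection{Centralisers}
\begin{lem}\label{centralisers}
If $g,h\in Q$ commute, then $\bar g$ and $\bar h$ generate a cyclic group. If $\bar g\neq1$, then the image of $C_Q(g)$ in $P$ is cyclic.
\end{lem}

\begin{proof}
Suppose that $H=\langle\bar g,\bar h\rangle$ is not cyclic. It is then a product of two non-trivial cyclic $2$-groups. It has exactly three involutions, and their product is $1$, so they cannot all have $|O|=1$. Hence there are distinct involutions $h_1,h_2\in H$ such that any conjugate of a generator $t_u$ that maps into $H$ maps to $h_1$ or $h_2$. By Lemma \ref{extension}, there is a non-abelian central extension $\tilde H$ of $H$ by $\{\pm1\}$ in which the lifts of $h_1$ and $h_2$ have order two.

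Let $\Gamma_H\subset\Gamma$ be the preimage of $H$. By the Kurosh subgroup theorem, $\Gamma_H$ is the free product of a free group and of some conjugates of the groups $\langle t_u\rangle$. So the map $\Gamma_H\to H$ lifts to $\tilde H$. The lift sends $K$ into $\{\pm1\}$, and therefore factors through $\Gamma_H/K^2$. This group contains $g$ and $h$. Their images in $\tilde H$ commute, and together with $-1$ they generate $\tilde H$. This contradicts $\tilde H$ being non-abelian.

Now let $\bar g\neq1$, and let $C$ be the image of $C_Q(g)$. By the first part, every involution of $C$ lies in a cyclic group with $\bar g$. So $C$ has a single involution, and $|C|-2$ elements of order $4$. These all have the same square, so by Lemma \ref{squares} they have the same set $O$. They thus lie in one coset of the subgroup $\{x\in C: O(x)=\emptyset\}$. This subgroup has exponent at most $2$, and hence at most two elements. It follows that $|C|\leq4$, and a group of this size with a single involution is cyclic.
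\end{proof}

\subsubsection{The groups $G$}
Let $m\geq2n$ and $V=\F_2^m$. By Lemma \ref{projections}, there are linear maps $\pi_1,\dots,\pi_r\colon V\to U$, with $r=6nm$, such that every subspace of dimension at most $2n$ is mapped injectively by one of them.

\begin{df}
Let $G$ be the group
$$
G=\{(v,g_1,\dots,g_r)\in V\times Q^r:\ \deg g_\alpha=\pi_\alpha(v)\text{ for all }\alpha\},
$$
and let $\deg\colon G\to V$ be the first projection. We write $|G|=2^a$.
\end{df}

\begin{lem}\label{Gprops}
The map $\deg$ is a thin grading, and every $v\in V$ is the degree of an element $g$ with $g^2=1$. The group $G$ has exponent $8$. Finally, $m\leq a\leq\kappa m$, where $\kappa=1+6n\log_2|Q|$ depends only on $n$.
\end{lem}

\begin{proof}
Given $v$, take $g_\alpha=t_{\pi_\alpha(v)}$ if $\pi_\alpha(v)\neq0$, and $g_\alpha=1$ otherwise. This element has degree $v$ and square $1$. Suppose that commuting elements $g,h\in G$ had independent degrees. For some $\alpha$ the components $g_\alpha$ and $h_\alpha$ would then have independent degrees in $U$, contradicting Lemma \ref{centralisers}. At least one $\pi_\alpha$ is surjective, and the corresponding projection $G\to Q$ is then surjective as well. This gives the exponent. The bounds on $a$ are clear.
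\end{proof}

The twists in $\cat{Z}$ are the eigenvalues of elements $g$ on fibres $X_g$. So they are eighth roots of unity, and a primitive one occurs. Multiplication by a power of $\ii$ preserves both statements. Hence $T^F$ has order $8$ for every $F\in\cat{F}$.

\subsection{From degreewise products to twisted data}\label{realisable}

\subsubsection{The comparison line bundle}
An arbitrary function on $U$ need not be a homomorphism on $Q$, but it agrees with one on the elements whose image in $P$ has square $1$. The next lemma shows that a line bundle can absorb the difference on all other elements.

\begin{lem}\label{comparison}
Let $f\colon U\to\{0,1\}$ be a function with $f(0)=0$, and write $f(g)$ for $f(\deg g)$. There is a homomorphism $\lambda\colon Q\to\Z/2$ and a function $\epsilon$ on $\Com(Q)$ as in Lemma \ref{linebundle}, such that
$$
\epsilon(g,g)=\ii^{f(g)-\lambda(g)},\qquad \epsilon(g,h)\epsilon(h,g)=(-1)^{f(g)f(h)-\lambda(g)\lambda(h)} .
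$$
\end{lem}

\begin{proof}
Define $\lambda$ by $\lambda(t_u)=f(u)$. It factors through $P$. For $c\in P$, let $w(c)$ be the integer $f(c)-\lambda(c)$. If $c^2=1$ then $|O(c)|\leq1$, and so $w(c)=0$. Given $(g,h)\in\Com(Q)$, use Lemma \ref{centralisers} to write $\bar g=c^x$ and $\bar h=c^y$, and set
$$
\epsilon(g,h)=\ii^{xy\,w(c)} .
$$

We check that this does not depend on the choices. If $\bar g^2=\bar h^2=1$, then either $c^2=1$, or $c$ has order $4$ and $x$ and $y$ are even. In both cases the value is $1$. Otherwise $c$ has order $4$ and is determined up to inversion. The pair $(x,y)$ is then determined modulo $4$ up to a common sign, and $w(c^{-1})=w(c)$.

The function $\epsilon$ is symmetric and conjugation invariant. If $\bar g=1$, then $\epsilon(g,-)=1$. If $\bar g\neq1$, we can use a generator $c$ of the image of $C_Q(g)$ for all $h\in C_Q(g)$ at once, which shows that $\epsilon(g,-)$ is a homomorphism. Finally, $f(c^x)=f(c)$ and $\lambda(c^x)=\lambda(c)$ for odd $x$, while both vanish for even $x$. As $x^2$ is $1$ or $0$ modulo $4$ according to the parity of $x$, the two formulas follow.
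\end{proof}

\subsubsection{Realisable twists}
\begin{df}
Let $\cat{R}\subset\cat{F}$ be the subgroup generated by the functions $f\circ\pi_\alpha$, where $1\leq\alpha\leq r$ and $f\colon U\to\{0,1\}\subset\Z/4$ satisfies $f(0)=0$.
\end{df}

\begin{prop}\label{honest}
For $F\in\cat{R}$, the twisted datum $(S^F,T^F)$ is the datum of a unitary modular category.
\end{prop}

\begin{proof}
As $\cat{F}$ is finite, we can write $F=\sum_sf_s\circ\pi_{\alpha_s}$. Apply Lemma \ref{comparison} to each $f_s$, and pull the result back along the $\alpha_s$-th projection $G\to Q$. This gives homomorphisms $\lambda_s\colon G\to\Z/2$ and functions $\epsilon_s$ on $\Com(G)$. Let $\Lambda=(\lambda_s)_s$, and let $j\mapsto Lj$ be the permutation that Lemma \ref{linebundle} associates to $\epsilon=\prod_s\epsilon_s$.

We label the simple objects of $\cat{Z}^\Lambda$ through this permutation. Write $f_s(j)$ for $f_s(\pi_{\alpha_s}v_j)$. By Lemmas \ref{linebundle}, \ref{degreewise} and \ref{comparison},
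$$
\theta^\Lambda_{Lj}=\prod_s\ii^{\lambda_s(j)}\,\ii^{f_s(j)-\lambda_s(j)}\cdot\theta_j=\theta^F_j .
$$
Passing from $(j,k)$ to $(Lj,Lk)$ multiplies every non-zero term of the sum \eqref{ST} by the same sign $\prod_s(-1)^{f_s(j)f_s(k)-\lambda_s(j)\lambda_s(k)}$. Hence
$$
S^\Lambda_{Lj,Lk}=(-1)^{\sum_sf_s(j)f_s(k)}S_{jk}.
$$
If $v_j=v_k$, the exponent is $F(v_j)$ modulo $2$. If one of the two degrees is zero, the exponent is zero. In the remaining case $S_{jk}=0$ by thinness. So the right hand side is $S^F_{jk}$.
\end{proof}

By Lemma \ref{constants} and the Verlinde formula, these categories have the fusion coefficients of $\cat{Z}$.

\begin{lem}\label{interpolation}
Let $B\subset V\setminus\{0\}$ be contained in a subspace of dimension at most $2n$. Then every function $B\to\Z/4$ is the restriction of an element of $\cat{R}$.
\end{lem}

\begin{proof}
Choose $\pi_\alpha$ injective on the span of $B$. For $v\in B$, let $f$ be the indicator function of $\pi_\alpha(v)\neq0$. Then $f\circ\pi_\alpha$ restricts to the indicator function of $v$ on $B$.
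\end{proof}

\subsection{From realisable twists to all twists}\label{alltwists}

\subsubsection{Local identities}
\begin{prop}\label{transfer}
An $n$-local identity that holds for $(S^F,T^F)$ for all $F\in\cat{R}$ holds for $(S^F,T^F)$ for all $F\in\cat{F}$.
\end{prop}

\begin{proof}
Let $\Phi$ be $n$-local. Each row depends on a single value of $F$. So $F\mapsto\Phi(S^F,T^F)$ is a sum of functions on $\cat{F}=(\Z/4)^{V\setminus\{0\}}$ that each depend on at most $n$ coordinates. It is therefore a linear combination of characters of $\cat{F}$ that each involve at most $n$ coordinates.

The quotient of two distinct such characters is non-trivial and involves at most $2n$ coordinates. By Lemma \ref{interpolation}, it is non-trivial on $\cat{R}$. The characters in question thus restrict to distinct characters of $\cat{R}$, and these are linearly independent. If $\Phi$ vanishes on $\cat{R}$, all the coefficients are zero.
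\end{proof}

By Lemma \ref{interpolation}, any $n$ rows of a twisted datum are also the corresponding rows of a twist from $\cat{R}$. Together with Propositions \ref{honest} and \ref{transfer}, this shows that all twisted data satisfy item (b) of Theorem \ref{main}.

\subsubsection{Admissibility}
\begin{prop}
For every $F\in\cat{F}$, the datum $(S^F,T^F)$ is admissible.
\end{prop}

\begin{proof}
The numbers $d_j$, $p_\pm$ and $N_{jk}^l$ do not depend on $F$, by Lemma \ref{constants}. Neither do the order $N=8$ and the field $\Q(S^F)$. So conditions (iii), (vi) and (vii) hold because they hold for $F=0$. The same goes for (i) and (ii), apart from the two matrix equations. These equations, condition (iv), and the equations $\nu_1(l)=\delta_{l,0}$ and $\nu_2(l)^2=\delta_{l,l^*}$ are $4$-local by Example \ref{localex}. They follow from Propositions \ref{honest} and \ref{transfer}.

It remains to see that all $\nu_s(l)$ lie in $\Z[e^{2\pi\ii/8}]$. They are polynomials with rational coefficients in the eighth roots of unity $\theta^F_j$. So $\nu_s(l)$ is a Galois conjugate of $\nu_1(l)$ for odd $s$, and of $\nu_2(l)$ for $s\equiv2\pmod 4$. If $4$ divides $s$, it does not depend on $F$.
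\end{proof}

This establishes item (a).

\subsubsection{The congruence property and Galois symmetry}
\begin{lem}
Every twisted datum has the congruence property and Galois symmetry.
\end{lem}

\begin{proof}
By Lemmas \ref{blocks} and \ref{interpolation}, the restrictions of $S^F$ and $T^F$ to $E_\ell$ agree with those of a twist from $\cat{R}$. That twist is realisable and has $T$ of order $8$. So the action on each $E_\ell$ factors through $\SL_2(\Z/8)$.

Let $\hat\sigma$ be the Galois permutation of the untwisted datum. It preserves dimensions, as these are rational. For each character $\psi$ of $V$, the entry $S_{j\psi}=\psi(v_j)d_j$ is rational too, so $\hat\sigma$ preserves degrees. The signs in $S^F$ are fixed by $\sigma$, and the powers of $\ii$ in $T^F$ are fixed by $\sigma^2$. Hence the same permutation serves for $(S^F,T^F)$.
\end{proof}

\subsubsection{The eigenvalues of the braiding}
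Bantay's condition is not an identity, so it needs its own argument. Write $\beta^F(j,k)$ for the number from Section \ref{further}, computed in the twisted datum.

\begin{lem}
For all $j,k\in I$ there is a subspace $W\subset V$ of dimension at most $2$, containing $v_j$ and $v_k$, such that $\beta^F(j,k)$ depends only on $F|_W$.
\end{lem}

\begin{proof}
Let $\beta_v$ be the part of the untwisted sum $\beta(j,k)$ with $v_l=v$. Its non-zero terms have $v_{l'}=v+v_k$. The twist multiplies $\beta_v$ by $(-1)^{F(v)+F(v+v_k)}$, and also by $(-1)^{F(v_j)}$ when $v=v_j$. If $v_j\neq0$, then $\beta_v=0$ unless $v\in\{0,v_j\}$, and we take $W=\langle v_j,v_k\rangle$. If $v_j=v_k=0$, there is no dependence on $F$.

Assume then that $v_j=0$ and $v_k\neq0$. It is enough to show that $\beta_v$ and $\beta_{v'}$ cannot both be non-zero when $v$, $v'$ and $v_k$ are linearly independent. By \eqref{products} and orthogonality,
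$$
N_{ll'}^k=\frac{1}{|G|}\sum_{z\in G}\ \sum_{g,h\in C_G(z)}\chi_l(g,z)\chi_{l'}(h,z)\overline{\chi_k(gh,z)} .
$$
Equations \eqref{ST} and \eqref{Saction} give
\begin{equation}\label{sums}
\sum_lS_{jl}\theta_l^2\chi_l(g,z)=|G|\,\chi_j(g^2z,g^{-1}),\qquad \sum_{l'}d_{l'}\theta_{l'}^{-2}\chi_{l'}(h,z)=|G|\,\delta_{z,h^2}.
\end{equation}
So $\beta_v\neq0$ requires elements $g,h\in G$ with $\deg g=v$, such that $h^2$ commutes with $g$, the product $gh$ lies in the support of $k$, and $g^2h^2$ lies in the support of $j$.

Suppose that $(g,h)$ and $(g',h')$ are such pairs for $v$ and $v'$. Choose $\pi_\alpha$ injective on $\langle v,v',v_k\rangle$, and let $u,u',u_k$ be the images of these three vectors. Replace all four elements by their $\alpha$-th components in $Q$. Both $g$ and $h$ centralise $h^2$, and their degrees $u$ and $u+u_k$ are independent. Lemma \ref{centralisers} forces $\bar h^2=1$, and so $O(\bar h)=\{u+u_k\}$. In the same way $\bar h'^2=1$ and $O(\bar h')=\{u'+u_k\}$.

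The central elements $\bar g^2$ and $\bar g'^2$ are now conjugate, and hence equal. As $\bar g$ and $\bar g'$ have different degrees, Lemma \ref{squares} gives $\bar g^2=\bar g'^2=1$. Thus $O(\bar g)=\{u\}$ and $O(\bar g')=\{u'\}$. But then the conjugate elements $\bar g\bar h$ and $\bar g'\bar h'$ have different sets $O$, namely $\{u,u+u_k\}$ and $\{u',u'+u_k\}$. This is a contradiction.
\end{proof}

By Lemma \ref{interpolation}, some element of $\cat{R}$ agrees with $F$ on $W$. It is realisable and has the same $\beta(j,k)$, $\theta_j$ and $\theta_k$. So Bantay's condition holds for $(S^F,T^F)$, and item (c) is proved.

\subsection{Counting}\label{counting}
It remains to show that there are many twisted data and few realisations. We begin with the data.

\begin{lem}\label{many}
The functions $F$ for which $(S^F,T^F)$ lies in a given equivalence class have at most $2^{2am}$ different reductions modulo $2$.
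\end{lem}

\begin{proof}
Fix a datum in the class. It has at most $|G|^2=2^{2a}$ labels. An equivalence from $(S^F,T^F)$ to this datum sends the $m$ coordinate characters $\psi$ of $V$ to $m$ labels, and there are at most $2^{2am}$ possibilities for these. We show that they determine $F$ modulo $2$.

First, they determine the degree of every label, because $S^F_{\psi,j}=\psi(v_j)d_j$. Next, take $j=0$ and $z=1$ in the first equation of \eqref{sums}, and sum over all $g$ of degree $v$. This gives
$$
\sum_{v_l=v}d_l^2(\theta^F_l)^2=(-1)^{F(v)}\,|G|\cdot\#\{g\in G:\ \deg g=v,\ g^2=1\}.
$$
The set on the right is non-empty by Lemma \ref{Gprops}. So the sign of the left hand side determines $F(v)$ modulo $2$.
\end{proof}

\begin{lem}\label{few}
At most $2^{2a^4}$ equivalence classes of twisted data are realisable.
\end{lem}

\begin{proof}
Let $\cat{C}$ be any modular category realising $(S^F,T^F)$. Its dimensions are positive, and by Lemma \ref{constants} it has the fusion rules of $\cat{Z}$. The labels supported at the identity therefore span a fusion subcategory $\cat{E}$ of dimension $|G|$. The twist is trivial on $\cat{E}$, so $\cat{E}$ is symmetric. As its dimensions are positive, Deligne's theorem \cite{Deligne} gives $\cat{E}\cong\Rep(G')$, for a group $G'$ of order $2^a$.

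A non-degenerate braided fusion category of dimension $|G'|^2$ that contains $\Rep(G')$ is braided equivalent to $\cat{Z}(\Vect_{G'}^\omega)$ for some $\omega\in H^3(G',\C^\times)$ \cite[Theorem 4.64]{DGNO}. There is only one spherical structure with positive dimensions. So the datum of $\cat{C}$ is determined, up to equivalence, by the pair $(G',\omega)$. By Lemma \ref{pairs}, there are at most $2^{2a^4}$ such pairs.
\end{proof}

There are $2^{2^m-1}$ reductions of functions in $\cat{F}$ modulo $2$. By Lemma \ref{many}, the twisted data fall into at least $2^{2^m-1-2am}$ equivalence classes, and we take one datum from each. Put $\delta=1/(2\kappa)$. As $D=2^a$ and $a\leq\kappa m$, for large $m$ we have
$$
D^\delta\leq2^{m/2}\leq2^m-1-2am .
$$
So the family has at least $2^{D^\delta}$ members. Item (d) is Lemma \ref{few}, and $D\geq2^m$ is arbitrarily large. This completes the proof of Theorem \ref{main}.

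\begin{rmk}
The same two lemmas bound the proportion of $F\in\cat{F}$ with realisable twisted datum by $2^{2a^4+2am+1-2^m}$, which tends to zero as $m$ grows. Theorem \ref{main} does not rule out a characterisation of realisable data that uses other kinds of conditions, such as congruences between sums of many terms. It shows that some condition beyond admissibility, those of Section \ref{further}, and identities of bounded locality is needed.
\end{rmk}

\appendix
\section{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

\subsection{Central extensions}
\begin{lem}\label{extension}
Let $H$ be a product of two non-trivial cyclic $2$-groups, and let $h_1,h_2\in H$ be distinct involutions. There is a non-abelian central extension of $H$ by $\{\pm1\}$ in which the lifts of $h_1$ and $h_2$ have order two.
\end{lem}

\begin{proof}
Pull back the dihedral group of order $8$ along $H\to H/H^2\cong(\Z/2)^2$ to get a non-abelian central extension. In any central extension by $\{\pm1\}$, the square of a lift of an involution is a sign that does not depend on the lift. Taking the Baer sum with an abelian extension does not change commutators, and multiplies these signs by the values of a homomorphism $H[2]\to\{\pm1\}$. Every such homomorphism occurs, as one sees by replacing a cyclic factor of $H$ by the cyclic group of twice its order. Since $h_1$ and $h_2$ form a basis of $H[2]$, we can make both signs trivial.
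\end{proof}

\subsection{Separating families of linear maps}
\begin{lem}\label{projections}
For $m\geq2n$ there are $6nm$ linear maps $\F_2^m\to\F_2^{2n}$ such that every subspace of dimension at most $2n$ is mapped injectively by one of them.
\end{lem}

\begin{proof}
It is enough to treat subspaces of dimension $2n$, and there are at most $2^{2nm}$ of these. A random linear map is injective on a given one with probability $\prod_{s=1}^{2n}(1-2^{-s})>1/4$. So $6nm$ independent random maps fail with probability at most $2^{2nm}(3/4)^{6nm}=(27/32)^{2nm}<1$.
\end{proof}

\subsection{The number of groups and cocycles}
The bound on the number of groups below is a crude form of Higman's \cite{Higman}.

\begin{lem}\label{pairs}
Up to isomorphism, there are at most $2^{2a^4}$ pairs $(G',\omega)$ with $G'$ a group of order $2^a$ and $\omega\in H^3(G',\C^\times)$.
\end{lem}

\begin{proof}
Choose generators $x_1,\dots,x_a$ adapted to a central series of $G'$ with factors of order two. Every element is uniquely of the form $x_1^{e_1}\cdots x_a^{e_a}$ with exponents $0$ or $1$. The group is determined by these expressions for the $a(a+1)/2$ squares and commutators of the generators. So there are at most $2^{a^3}$ groups.

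The Lyndon--Hochschild--Serre spectral sequence for a central subgroup of order two shows, by induction on $a$, that the Poincar\'e series of $H^*(G',\F_2)$ is bounded coefficientwise by $(1-t)^{-a}$. In particular $\dim H^3(G',\F_2)\leq\binom{a+2}{3}\leq a^3$. The $2$-torsion subgroup of $H^3(G',\C^\times)$ is the image of $H^3(G',\{\pm1\})$, and the whole group is finite and killed by $2^a$. It therefore has at most $2^{a^4}$ elements.
\end{proof}

\end{document}
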